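\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Cokernels of Haar Random Symmetric Matrices]{On the Distribution of Cokernels of Haar Random Symmetric Matrices: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clancy, Kaplan, Leake, Payne, and Wood found the exact probability that the cokernel of a Haar random symmetric $n\times n$ matrix over $\Z_p$, with its duality pairing, lies in a given isomorphism class. We give a short, self-contained proof of their formula, for every $n$ and every prime $p$. The proof counts embeddings of the given group into the kernel of the matrix acting on $(\Q_p/\Z_p)^n$. It needs no normal form for symmetric bilinear forms, and it treats $p=2$ and odd $p$ alike.
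\end{abstract}

\maketitle

\section{Introduction}

Cokernels of symmetric matrices come with pairings, and the pairings affect how often each group occurs. Clancy, Leake, and Payne \cite{CLP} proposed that, among Jacobians of random graphs, a group with duality pairing $(\Gamma,\delta)$ should receive the weight $1/(\#\Gamma\cdot\#\Aut(\Gamma,\delta))$. The main theorem of Clancy, Kaplan, Leake, Payne, and Wood \cite{CKLPW} shows that this weight governs the cokernels of Haar random symmetric matrices over $\Z_p$. That theorem supplies the limiting distribution in the universality results of Wood \cite{Wood}, Hodges \cite{Hodges}, and Shen \cite{Shen}. This paper proves it by a direct count, given in full in Section~\ref{S:proof}. The same count yields exact moments, which we record in Section~\ref{S:moments}.

\subsection{The pairing}

Fix a prime $p$ and write $T=\Q_p/\Z_p$, which we identify with the $p$-primary part of $\Q/\Z$. By a \emph{pairing} on an abelian $p$-group $\Gamma$ we mean a symmetric bilinear map $\delta\colon\Gamma\times\Gamma\to T$. For finite $\Gamma$, it is a \emph{duality pairing} if every homomorphism $\Gamma\to T$ equals $\delta(h,\cdot)$ for exactly one $h\in\Gamma$. An \emph{isometry} is a group isomorphism that preserves pairings, and $\Aut(\Gamma,\delta)$ is the group of isometries from $(\Gamma,\delta)$ to itself.

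Write $\Sym_n(R)$ for the group of symmetric $n\times n$ matrices over a ring $R$. If $A\in\Sym_n(\Z_p)$ is nonsingular, then $\coker A=\Z_p^n/A\Z_p^n$ is finite and has the pairing
\[
\delta_A(u,w)=u^tA^{-1}w \bmod \Z_p.
\]
If $A$ is singular, then $\coker A$ is infinite.

\subsection{The result for Haar measure}

We prove the following statement, which is \cite[Theorem~2]{CKLPW}.

\begin{thm}\label{T:main}
Let $\delta$ be a duality pairing on a finite abelian $p$-group $\Gamma$ of rank $r$. Choose $A\in\Sym_n(\Z_p)$ according to additive Haar measure, and let $\mu_n(\Gamma,\delta)$ be the probability that $A$ is nonsingular and $(\coker A,\delta_A)$ is isometric to $(\Gamma,\delta)$. Then
\[
\mu_n(\Gamma,\delta)=\frac{\prod_{j=n-r+1}^{n}(1-p^{-j})\ \prod_{i=1}^{\lceil (n-r)/2\rceil}(1-p^{1-2i})}{\#\Gamma\cdot\#\Aut(\Gamma,\delta)},
\]
and consequently
\[
\lim_{n\to\infty}\mu_n(\Gamma,\delta)=\frac{\prod_{i=1}^{\infty}(1-p^{1-2i})}{\#\Gamma\cdot\#\Aut(\Gamma,\delta)}.
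\]
\end{thm}

The pairing $\delta_A$ is awkward to prescribe because it involves $A^{-1}$. We work instead with the kernel of $A$ on $T^n$, where the same pairing is linear in $A$. We fix an embedding of $\Gamma$ in $T^n$ and choose coordinates that suit the embedding, without regard to $\delta$. Prescribing the pairing is then one congruence on each entry of the matrix. When these congruences hold, $\Gamma$ is a direct summand of the kernel, so we can decide modulo $p$ whether it is the whole kernel.

\begin{rem}
The proof in \cite{CKLPW} is modeled on the treatment of alternating matrices by Bhargava, Kane, Lenstra, Poonen, and Rains. It uses their criterion \cite[Lemma~3.2]{BKLPR} for two matrices to define the same pairing, and applies it after putting the pairing in a normal form. For odd $p$ this form is diagonal. For $p=2$ it has $2\times2$ blocks, and a second computation runs through the possible pairs of blocks. Kovaleva \cite{Kovaleva} independently found an essentially equivalent distribution for odd $p$, by diagonalizing and then computing stabilizers with Hensel's lemma. The proof below does without the criterion, the normal forms, the stabilizer computation, and the separate case $p=2$. The only structure theorem it uses is that a finite abelian group is a direct sum of cyclic groups.
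\end{rem}

\begin{rem}
Several ideas in the proof come from earlier work. Summing over maps and dividing by the number of automorphisms is the standard approach to the theorem of Friedman and Washington \cite{FW}, and is used in \cite{BKLPR,CKLPW}. The pairing on the kernel is the classical discriminant form of a lattice. Lvov \cite{Lvov} uses it to study the corners of a Haar random symmetric matrix, and quotes Theorem~\ref{T:main} in that language. Closest to our argument is the work of Hodges \cite{Hodges}, who places the pairing on the dual of the cokernel and turns conditions on it into linear equations in the matrix entries. This gives limiting moments, and the distribution is then identified by comparison with \cite{CKLPW}. What we add is the observation that such linear conditions, combined with the standard orthogonal splitting of a nondegenerate subgroup (see \cite{Wall}), give the exact distribution directly.
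\end{rem}

\section{Kernels of Haar Random Symmetric Matrices}\label{S:proof}

This section contains the proof of Theorem~\ref{T:main}. The three factors that we multiply at the end also appear in \cite[Section~2]{CKLPW}, but we reach them by a different route. A bar denotes reduction modulo $p$, and $G[p]$ denotes the subgroup of $G$ killed by $p$.

For any $A\in\Sym_n(\Z_p)$, put
\[
K_A=\{x\in\Q_p^n : Ax\in\Z_p^n\}/\Z_p^n\ \subset\ T^n,
\qquad
\beta_A(x,y)=x^tAy \bmod \Z_p.
\]
The pairing $\beta_A$ on $K_A$ is well defined because $Ax$ and $Ay$ are integral. If $A$ is nonsingular, then $x\mapsto Ax$ is an isometry from $K_A$ to $\coker A$, since $(Ax)^tA^{-1}(Ay)=x^tAy$. If $A$ is singular, then $K_A$ contains the image of a line in $\Q_p^n$ and is infinite. Hence $\mu_n(\Gamma,\delta)$ is the probability that $(K_A,\beta_A)$ is isometric to $(\Gamma,\delta)$.

If $r>n$, this probability is zero, and so is the factor $j=0$ in the stated formula. We therefore assume $r\le n$ and write
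\[
\Gamma=\langle g_1\rangle\oplus\dots\oplus\langle g_n\rangle,
\]
where $g_i$ has order $p^{d_i}$ and $d_1\ge\dots\ge d_r\geq 1$, while $g_i=0$ and $d_i=0$ for $i>r$. We begin by listing the embeddings of $\Gamma$ in $T^n$.

\begin{lemma}\label{L:injections}
There are $(\#\Gamma)^n\prod_{j=n-r+1}^n(1-p^{-j})$ injective homomorphisms $f\colon\Gamma\to T^n$. For each of them, $\Z_p^n$ has a basis $v_1,\dots,v_n$ such that $p^{-d_i}v_i$ represents $f(g_i)$ for all $i$.
\end{lemma}

\begin{proof}
A homomorphism $f$ is given by $f(g_i)=p^{-d_i}v_i$ for $i\le r$, where $v_i\in\Z_p^n$ is chosen freely modulo $p^{d_i}$. This makes $(\#\Gamma)^n$ choices. The map $f$ is injective if and only if it is injective on $\Gamma[p]$, and it sends the basis $p^{d_i-1}g_i$ of $\Gamma[p]$ to the elements $p^{-1}v_i$. So $f$ is injective if and only if $\overline v_1,\dots,\overline v_r$ are linearly independent, which holds for a proportion $\prod_{i=0}^{r-1}(1-p^{i-n})$ of the choices. In that case, extend $\overline v_1,\dots,\overline v_r$ to a basis of $\F_p^n$ and lift the new vectors to $v_{r+1},\dots,v_n\in\Z_p^n$. Then $\det(v_1,\dots,v_n)$ is a unit, and $v_i$ represents $f(g_i)=0$ for $i>r$.
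\end{proof}

The main step is to recognize, in such a basis, when $f$ is an isometry onto $K_A$.

\begin{lemma}\label{L:criterion}
Let $f$ and $v_1,\dots,v_n$ be as in Lemma~\ref{L:injections}, let $\delta$ be a pairing on $\Gamma$, and let $A\in\Sym_n(\Z_p)$. Put $b_{ij}=v_i^tAv_j$ and $C=(b_{ij})_{i,j>r}$.
\begin{enumerate}
\item The map $f$ takes $\Gamma$ into $K_A$ and preserves pairings if and only if
\begin{equation}\label{E:cong}
p^{-d_i-d_j}\,b_{ij}\equiv\delta(g_i,g_j)\pmod{\Z_p}\qquad\text{for all } 1\le i,j\le n. \tag{$*$}
\end{equation}
\item Suppose that \eqref{E:cong} holds and $\delta$ is a duality pairing. Then $f(\Gamma)=K_A$ if and only if $\overline C$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x_i=p^{-d_i}v_i$. The left side of \eqref{E:cong} is $x_i^tAx_j$, so when $f(\Gamma)\subset K_A$, the congruences say exactly that $f$ preserves pairings. It remains to see that they force $f(\Gamma)\subset K_A$. Multiplying \eqref{E:cong} by $p^{d_j}$, which kills $g_j$, gives
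\begin{equation}\label{E:integral}
(Ax_i)^tv_j=p^{-d_i}b_{ij}\in\Z_p\qquad\text{for all } i,j.
\end{equation}
Since the $v_j$ form a basis of $\Z_p^n$, it follows that $Ax_i\in\Z_p^n$, that is, $f(g_i)\in K_A$.

(2) Let $H$ be the subgroup of $K_A$ orthogonal to $f(\Gamma)$. For $x\in K_A$ and $h\in\Gamma$, we have $x-f(h)\in H$ if and only if $\beta_A(x,f(\cdot))=\delta(h,\cdot)$. Because $\delta$ is a duality pairing, each $x$ admits exactly one such $h$. Therefore
\[
K_A=f(\Gamma)\oplus H,\qquad\text{and so}\qquad \dim K_A[p]=r+\dim H[p].
\]
On the other hand, $p^{-1}u\mapsto\overline u$ identifies $K_A[p]$ with $\ker\overline A$. The matrix $\overline A$ has the same rank as $(\overline b_{ij})$, whose first $r$ rows and columns vanish by \eqref{E:integral}. Hence
\[
\dim K_A[p]=r+\dim\ker\overline C.
\]
Thus $\overline C$ is invertible if and only if $H[p]=0$. This is equivalent to $H=0$, since every element of $H$ has $p$-power order.
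\end{proof}

The last ingredient is a classical count \cite[Theorem~2]{MacWilliams}. We include a proof by the usual elimination argument. The empty matrix is regarded as invertible.

\begin{lemma}\label{L:invertible}
A uniformly random element of $\Sym_m(\F_p)$ is invertible with probability $s_m=\prod_{i=1}^{\lceil m/2\rceil}(1-p^{1-2i})$.
\end{lemma}

\begin{proof}
Write $s_m$ for the probability. The formula is clear for $m\le 1$, so let $m\ge2$ and condition on the first row $(c_1,\dots,c_m)$. If this row is zero, the matrix is singular. If $c_1\ne0$, the leading $1\times1$ block is invertible. If $c_1=0$ and some $c_j\ne0$, the principal $2\times 2$ block on the indices $1,j$ has determinant $-c_j^2$ and is invertible. In the last two cases, condition on all rows through the block, and use the block to clear the rest of its rows and columns. This adds a fixed symmetric matrix to the complementary block, which therefore stays uniform. Hence
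\[
s_m=(1-p^{-1})\,s_{m-1}+p^{-1}(1-p^{1-m})\,s_{m-2}.
\]
Now use induction. For even $m$ we have $(1-p^{1-m})s_{m-2}=s_{m-1}$, so $s_m=s_{m-1}$. For odd $m$ we have $s_{m-2}=s_{m-1}$, so $s_m=(1-p^{-m})s_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If there is one isometry from $(\Gamma,\delta)$ to $(K_A,\beta_A)$, then there are exactly $\#\Aut(\Gamma,\delta)$ of them. Taking expectations,
\begin{equation}\label{E:sum}
\#\Aut(\Gamma,\delta)\cdot\mu_n(\Gamma,\delta)=\sum_{f\colon\Gamma\hookrightarrow T^n}\Prob(f\text{ is an isometry onto }K_A).
\end{equation}
Fix $f$, and let $V\in\GL_n(\Z_p)$ have as its columns a basis from Lemma~\ref{L:injections}. The map $A\mapsto V^tAV=(b_{ij})$ is a continuous automorphism of the compact group $\Sym_n(\Z_p)$, so it preserves Haar measure. Thus the $b_{ij}$ with $i\le j$ are independent and Haar distributed in $\Z_p$.

The left side of \eqref{E:cong} is then uniformly distributed in $p^{-d_i-d_j}\Z_p/\Z_p$, a group of order $p^{d_i+d_j}$ that contains the right side. Both sides are symmetric in $i$ and $j$, so \eqref{E:cong} holds with probability
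\begin{equation}\label{E:prob}
\prod_{1\le i\le j\le n}p^{-d_i-d_j}=p^{-(n+1)(d_1+\dots+d_n)}=(\#\Gamma)^{-n-1}.
\end{equation}
For $i,j>r$ the congruence is automatic. Hence $C$ is independent of the event \eqref{E:cong}, and $\overline C$ is uniform in $\Sym_{n-r}(\F_p)$. By Lemma~\ref{L:criterion}, every term of the sum in \eqref{E:sum} equals $(\#\Gamma)^{-n-1}s_{n-r}$. Lemma~\ref{L:injections} counts the terms, and we obtain
\[
\#\Aut(\Gamma,\delta)\cdot\mu_n(\Gamma,\delta)=\frac{s_{n-r}}{\#\Gamma}\prod_{j=n-r+1}^n(1-p^{-j}).
\]
By Lemma~\ref{L:invertible}, this is the stated formula. The limit follows because each of the $r$ factors in the last product tends to $1$.
\end{proof}

\begin{rem}
The smallest duality pairing that cannot be diagonalized is the one on $(\Z/2\Z)^2$ with $\delta(g_1,g_1)=\delta(g_2,g_2)=0$ and $\delta(g_1,g_2)=1/2$. For $n=2$, the congruences \eqref{E:cong} read $b_{11}\equiv b_{22}\equiv0$ and $b_{12}\equiv2\pmod 4$. There are six embeddings and six automorphisms, so $\mu_2(\Gamma,\delta)=1/64$. The formula gives the same value, $\frac12\cdot\frac34/(4\cdot6)$.
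\end{rem}

\section{Computing Moments}\label{S:moments}

We used the hypothesis that $\delta$ is a duality pairing only in Lemma~\ref{L:criterion}(2). Leaving out that step gives the moments of the distribution for each $n$. The limit of the first formula below is the moment $1/\#\Gamma$ found by Hodges \cite{Hodges}, and the limit of the second is computed in \cite[Section~3.3]{CKLPW}.

\begin{prop}
Let $\Gamma=\bigoplus_{i=1}^r\Z/p^{d_i}\Z$ with $d_1\ge\dots\ge d_r\ge1$ and $r\le n$, and let $A\in\Sym_n(\Z_p)$ be Haar random. For any pairing $\delta$ on $\Gamma$, possibly degenerate, the expected number of pairing-preserving injections $\Gamma\to K_A$ is
\[
\frac1{\#\Gamma}\prod_{j=n-r+1}^n(1-p^{-j}).
\]
The expected number of surjections $\coker A\to\Gamma$ is
\[
p^{d_2+2d_3+\dots+(r-1)d_r}\prod_{j=n-r+1}^n(1-p^{-j}).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{L:criterion}(1), the first expectation is the number of injections in Lemma~\ref{L:injections} times the probability \eqref{E:prob}.

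Since $A$ is symmetric, $K_A=\Hom_{\Z_p}(\coker A,T)$. Surjections $\coker A\to\Gamma$ therefore correspond to injections of $\Hom(\Gamma,T)\cong\Gamma$ into $K_A$. Each injection preserves exactly one pairing on $\Gamma$, the pullback of $\beta_A$. A pairing is a free choice of $\delta(g_i,g_j)\in p^{-d_j}\Z_p/\Z_p$ for $i\le j\le r$, so there are $p^{d_1+2d_2+\dots+rd_r}$ pairings. Summing the first formula over them gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKLPR}
M.~Bhargava, D.~Kane, H.~Lenstra, B.~Poonen, and E.~Rains, \emph{Modeling the distribution of ranks, Selmer groups, and Shafarevich--Tate groups of elliptic curves}, Camb. J. Math. \textbf{3} (2015), 275--321. arXiv:1304.3971.

\bibitem{CKLPW}
J.~Clancy, N.~Kaplan, T.~Leake, S.~Payne, and M.~M. Wood, \emph{On a Cohen--Lenstra heuristic for Jacobians of random graphs}, J. Algebraic Combin. \textbf{42} (2015), 701--723. arXiv:1402.5129.

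\bibitem{CLP}
J.~Clancy, T.~Leake, and S.~Payne, \emph{A note on Jacobians, Tutte polynomials, and two-variable zeta functions of graphs}, Exp. Math. \textbf{24} (2015), 1--7.

\bibitem{FW}
E.~Friedman and L.~Washington, \emph{On the distribution of divisor class groups of curves over a finite field}, Th\'eorie des nombres (Quebec, PQ, 1987), de Gruyter, Berlin, 1989, pp.~227--239.

\bibitem{Hodges}
E.~Hodges, \emph{The distribution of sandpile groups of random graphs with their pairings}, arXiv:2311.07078, 2023.

\bibitem{Kovaleva}
V.~Kovaleva, \emph{On the distribution of equivalence classes of random symmetric $p$-adic matrices}, arXiv:2008.10732, 2020.

\bibitem{Lvov}
N.~Lvov, \emph{A random walk on $p$-groups with a symmetric perfect pairing}, arXiv:2608.19179, 2026.

\bibitem{MacWilliams}
J.~MacWilliams, \emph{Orthogonal matrices over finite fields}, Amer. Math. Monthly \textbf{76} (1969), 152--164.

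\bibitem{Shen}
J.~Shen, \emph{Quantative universality for cokernels of matrices with symmetries}, arXiv:2601.09704, 2026.

\bibitem{Wall}
C.~T.~C. Wall, \emph{Quadratic forms on finite groups, and related topics}, Topology \textbf{2} (1964), 281--298.

\bibitem{Wood}
M.~M. Wood, \emph{The distribution of sandpile groups of random graphs}, J. Amer. Math. Soc. \textbf{30} (2017), 915--958. arXiv:1402.5149.

\end{thebibliography}

\end{document}
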